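\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{introprop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\title{Isoperimetric inequalities in ellipses of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that Guth's linear isoperimetric inequality for $k$-cycles in an $n$-dimensional ellipse holds with an absolute constant. We then determine the isoperimetric constant of every ellipse up to a factor $C\log(k+2)$. In high dimensions, some cycles are much harder to fill than any coordinate equator.
\end{abstract}

\maketitle

This paper is about the following question.

\begin{ques} Let $z$ be a $k$-cycle in an $n$-dimensional ellipse. How much volume is needed to fill $z$? How does the answer behave when $n$ and $k$ are large?
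\end{ques}

Throughout, $E$ is the ellipse $\sum_{i=0}^n (x_i/E_i)^2=1$ with principal axes $E_0\le \dots\le E_n$, and $0\le k\le n-1$. For an exact integral $k$-cycle $z$ in $E$, let $FillVol(z)$ be the least volume of an integral chain in $E$ bounded by $z$. Let $Iso_k(E)$ be the supremum of $FillVol(z)/Vol(z)$. Guth estimated this number in order to bound the Hopf and linking invariants of Lipschitz maps.

\begin{introprop} (Guth, \cite{G1}, Proposition 3A)
$$c(n)[E_{k+1}+E_{n-k}]\le Iso_k(E)\le C(n)[E_{k+1}+E_{n-k}].$$
\end{introprop}

The proof replaces $E$ by the double of a rectangle and splits volume among the $\binom nk$ coordinate directions. Both steps lose factors which grow with the dimension. Our first result removes this loss from the upper bound. From now on, $c$, $C$, and the constants implied by $\lesssim$ and $\sim$ are absolute: they do not depend on $n$, $k$, or $E$.

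\begin{introprop} For every $n$, $k$, and $E$,
$$Iso_k(E)\le C\Big[E_{k+1}+\Big(\sum_{i=n-k}^n \frac1{E_i}\Big)^{-1}\Big]\le C[E_{k+1}+E_{n-k}].$$
\end{introprop}

Whenever $n\ge 2k+1$, there are ellipses with $Iso_k(E)\ge c[E_{k+1}+E_{n-k}]$, so in this range an absolute constant is optimal. For a particular ellipse, though, $E_{k+1}+E_{n-k}$ may be too large by a power of $k$. The right quantity is
$$s=\max_{0\le j\le k+1}\Big(\frac{\sqrt j}{E_j}+\sigma_j\Big)^{-1},\qquad\text{where}\quad \sigma_j=\sum_{i=n-k+j}^n\frac1{E_i}$$
and $\sigma_{k+1}=0$. Here is our main result.

\begin{introprop} For every $n$, $k$, and $E$,
$$c\,s\le Iso_k(E)\le C\,s\,\log\big(2+\min(k,\,E_{k+1}/E_1)\big).$$
\end{introprop}

So $Iso_k(E)\sim s$ when $E_{k+1}\lesssim E_1$, whatever the other axes are. By Proposition 2, the same is true when $E_{k+1}\lesssim 1/\sigma_0$. We expect that $Iso_k(E)\sim s$ always, but we have not been able to remove the logarithm.

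Let us look at some terms of the formula. The terms $j=k+1$ and $j=0$ give
$$Iso_k(E)\gtrsim \frac{E_{k+1}}{\sqrt{k+1}}+\frac{E_{n-k}}{k+1},$$
so both halves of Proposition 1 hold with constants independent of $n$. If $2k+1\ge n$, then $\sigma_j\ge (2k+2-n-j)/E_{k+1}$, and hence $s\le E_{k+1}/\sqrt{2k+2-n}$. In particular $s\sim E_{k+1}/\sqrt n$ for $k\ge 2n/3$. In general, the term $j$ comes from a region in a half-equator which uses the $j+1$ shortest axes and the $k+1-j$ longest ones.

The lower bound in Proposition 1 comes from coordinate equators, that is, sections of $E$ by coordinate $(k+1)$-planes. In high dimensions these are far from extremal.

\begin{introprop} For each $k\ge1$ there is a $(2k+1)$-dimensional ellipse with $Iso_k(E)\sim1$ in which every $k$-dimensional coordinate equator $z$ has $FillVol(z)\lesssim k^{-1/2}Vol(z)$.
\end{introprop}

To prove the upper bounds, we make a cycle symmetric under rotations of more and more of the short coordinates. A $k$-cycle built from $(k+1)$-spheres is zero, so the process ends. Each symmetric cycle is made from one random slice of the original cycle. For this reason the constants lost at the different steps are not multiplied together.

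The closest earlier work is \cite{G1} and its sequel \cite{G2}, which refines Proposition 1 to directional volumes. The paper \cite{G3} estimates the isoperimetric profile of a rectangle, and Savo \cite{S} proves related estimates for the Hodge Laplacian of a convex body. All of these have constants depending on the dimension. Dimension-free estimates are well developed in codimension one; see Milman \cite{M} and the recent proof of the KLS conjecture in \cite{BKL}. We do not use those results, and our interest is in higher codimension. We borrow three ideas. Splitting a filling problem into an absolute and a relative problem on a hemisphere comes from \cite{G1}. Averaging over random deformations goes back to Federer and Fleming \cite{FF}. Rotating a pair of Gaussian vectors, as in Lemma \ref{sym}, is a device of Maurey and Pisier \cite{P}.

\section{Conventions and linear algebra}

We use the coordinates $u_i=x_i/E_i$, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ denote the standard norm and inner product of coordinate vectors. Then $E$ is the sphere $|u|=1$, and lengths and volumes are measured in the flat metric $\sum E_i^2du_i^2$. In this metric, a vector $p$ and a covector $\langle p,du\rangle$ have lengths
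$$\|p\|=\Big(\sum E_i^2p_i^2\Big)^{1/2},\qquad \|p\|_*=\Big(\sum p_i^2/E_i^2\Big)^{1/2}.$$
The nearest point map from the exterior $\{|u|\ge1\}$ to $E$ is 1-Lipschitz. So we may allow fillings to lie in the exterior, and we extend $FillVol$ to cycles in the exterior in this way.

Let $F_j$ be the sphere $S^j$ in the coordinates $u_0,\dots,u_j$, with the induced metric. Let $dA$ be its volume measure and $|F_j|$ its total volume. The density of $dA$ with respect to the round measure is proportional to $\|q\|_*$.

Chains are integral currents, and volume means mass \cite{F}. For the upper bounds we may assume that $z$ is semialgebraic, by polyhedral approximation followed by projection to $E$. Our constructions preserve this class, and generic slices are transverse to all strata (see \cite{H}). Slices and preimages are oriented by their normal bundles.

Suppose that we add a rank one map $e\otimes\alpha$ to a linear map $L$ between Euclidean spaces. On multivectors $\xi$ and forms $\omega$, with $\iota$ denoting contraction,
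\begin{equation}\label{rank}
(L+e\otimes\alpha)\xi=L\xi+e\wedge L\iota_\alpha\xi,\qquad (L+e\otimes\alpha)^*\omega=L^*\omega+\alpha\wedge L^*\iota_e\omega .
\end{equation}
Call $\max_{i\ge0}\|\Lambda^iL\|$ the \emph{size} of $L$. By \eqref{rank}, adding a rank one map of norm $t$ multiplies the size by at most $1+t$, in any dimension. Similarly, for a metric $g$,
\begin{equation}\label{metric}
|\xi|_{g+\alpha^2}\le|\xi|_g+|\iota_\alpha\xi|_g.
\end{equation}

\begin{lemma}\label{lin} Let $\Pi$ be an orthogonal projection on covectors and $0\le\epsilon\le1$. Suppose that $|D^*\alpha|^2\le|\alpha|^2-\epsilon|\Pi\alpha|^2$ for all covectors $\alpha$. Let $L_0$ be the sum of $D$ and two rank one maps of norm $\lesssim1$. Let $\mathcal N$ be a space of covectors, and let $m$ be the trace of the quadratic form $|\Pi\alpha|^2$ on $\mathcal N$. If $\omega$ is a simple form spanning a subspace of $\mathcal N$ of codimension at most 3, then
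$$|L_0^*\omega|\lesssim e^{-\epsilon m/2}|\omega|.$$
\end{lemma}

\proof A contraction of a simple form is simple, and its span drops by one dimension unless it vanishes. So by \eqref{rank} it suffices to bound $D^*\omega$ when the codimension is at most 5. On such a subspace, $|\Pi\alpha|^2$ has eigenvalues $m_i\in[0,1]$ with sum at least $m-5$. Hence $|D^*\omega|^2\le\prod(1-\epsilon m_i)|\omega|^2\le e^{-\epsilon(m-5)}|\omega|^2$. \endproof

\section{Cycles in a hemisphere}

By the definition of $s$, we have $\sqrt j/E_j+\sigma_j\ge1/s$ for $0\le j\le k+1$. Let $\ell$ be the least index with $\sigma_\ell<1/(2s)$. Then $1\le\ell\le k+1$, and
\begin{equation}\label{ell}
\sigma_{\ell-1}\ge\frac1{2s},\qquad E_j\le2s\sqrt j\quad\text{for }\ell\le j\le k+1.
\end{equation}

\begin{prop}\label{hemi} Let $|p|=1$, with $p_i=0$ for $i>\ell$. Let $W=\{|u|\ge1,\ \langle u,p\rangle\ge0\}$. If $z$ is an exact $k$-cycle in $W\cap\{|u|\le2\}$, then $FillVol(z)\lesssim s\,Vol(z)$.
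\end{prop}

\proof Put $\epsilon_i=\min(1/\ell,\,2s/E_i)$. This sequence is non-increasing, and it equals $1/\ell$ for $i\le\ell$. Its last $k+1$ terms have sum at least 1. Indeed, if $\epsilon_{n-k+\ell-1}=1/\ell$, then $\ell$ of these terms equal $1/\ell$. If not, the sum is at least $2s\sigma_{\ell-1}\ge1$.

First translate along the segment from $0$ to $\sqrt{2/\ell}\,p$. Then continue with the maps
$$u\mapsto\big((1-t\epsilon_i)u_i\big)_i+\sqrt{2/\ell}\;p,\qquad0\le t\le1.$$
All these maps are 1-Lipschitz. They send $W$ into $W$, because $(1-1/\ell)^2+2/\ell\ge1$. Each point of $z$ travels a distance at most $\sqrt{2/\ell}\,E_\ell+4s\le7s$. The final map multiplies $(k+1)$-dimensional volumes by at most $1/e$.

The filling volume $V$ of $z$ inside $W$ is finite, since $W$ is contractible. The track of $z$, together with the image of a filling, is another filling. So $V\le7s\,Vol(z)+V/e$. \endproof

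\section{Making a cycle symmetric}

In this section we carry out one step of the symmetrization. It is the hardest part of the argument.

Fix a $k$-cycle $z$ in $E$ and $0\le j\le k+1$. Write $(u_0,\dots,u_j)=rq'$ with $r\ge0$ and $q'\in S^j$. For generic $q\in S^j$, let $\zeta_j(q)$ be the slice of $z\cap\{r>0\}$ at $q'=q$. It is a $(k-j)$-chain in the half-space with coordinates $(r,u_{j+1},\dots,u_n)$, and its boundary lies in $\{r=0\}$. We call such a chain a \emph{relative cycle}.

For a chain $\zeta$ in this half-space, let $Spin\,\zeta$ be the image of $S^j\times\zeta$ in $\mathbb R^{n+1}$. Chains in $\{r=0\}$ spin to zero, so relative cycles spin to cycles. We define
$$z_j(q)=Spin\,\zeta_j(q),$$
oriented as the preimage of $z$ under the map which replaces $q'$ by $q$. Thus $z_0(\pm1)$ is the double of one half of $z$, and $z_{k+1}(q)=0$.

We choose all the slices using one sequence $G_0,G_1,\dots$ of independent standard Gaussians. Let $q_j\in S^j$ be the direction of $(G_0,\dots,G_j)$, and let $z_j=z_j(q_j)$. By the strong law of large numbers, we can fix $c$ and $C$ so that the event
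$$\mathcal G=\{\,c(i+1)\le G_0^2+\dots+G_i^2\le C(i+1)\text{ for all }i\ge0\,\}$$
has probability at least $1/2$.

Put $a_i=E_i/\sqrt{i+1}$. A pair $0\le j<d\le k+1$ is \emph{admissible} if $a_i\ge a_d/2$ for all $j<i\le d$, and either $a_j\le2a_d$ or $j=0$. For such a pair, define $Q\ge1$ by
$$Q^2=a_d^2\sum_{i=0}^d\max(E_i,E_{j+1})^{-2}.$$
The $i$-th term, including the factor $a_d^2$, is at most $4/(i+1)$. It is also at most $(E_d/E_{j+1})^2/(d+1)$. Therefore
\begin{equation}\label{Q}
Q^2\lesssim1+\log\min\Big(\frac{d+1}{j+1},\frac{E_d}{E_{j+1}}\Big).
\end{equation}

\begin{prop}\label{step} Let $(j,d)$ be admissible. Put $B=E_d/\sqrt{j+1}$ if $d>\ell$, and $B=\min(s,E_d/\sqrt{j+1})$ if $d\le\ell$. Then
$$\mathbb E\big[1_{\mathcal G}\,FillVol(z_j-z_d)\big]\lesssim Q^2(a_d+B)\,Vol(z).$$
\end{prop}

The proof uses four lemmas. The first bounds the slice $\zeta_j$, with a weight that degenerates near $r=0$. The second removes this weight by a small deformation. We then split the slice by a random mirror into a part lying on one side and a symmetric part. The last two lemmas deal with these two parts.

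We need some notation. Put
$$\lambda=E_d,\qquad\delta=\sqrt{(j+1)/(d+1)},\qquad b=\max(E_j,\lambda\delta).$$
Then $\lambda\delta=a_d\sqrt{j+1}$, $b\le\lambda$, and $E_{j+1}\ge\lambda\delta/2$. If $a_j\le2a_d$, then $b\le2\lambda\delta$.

Write $y=(u_{j+1},\dots,u_d)$, $w=(u_{d+1},\dots,u_n)$, and $R=\sqrt{1-|w|^2}$. (If $d=n$, then $R=1$.) Away from $r=0$, the slices lie in
$$\Omega=\{(r,y,w):r>0,\ r^2+|y|^2=R^2\}.$$
On $\Omega$ we put $v=(\rho,\eta)=(r,y)/R$ and $\Gamma=\|y\|_*/r$. For $X=(X_0,X_y)\in\mathbb R^{j+1}\times\mathbb R^{d-j}$, let $\pi(X)=(|X_0|,X_y)/|X|$. Let $\nu$ be the law of $\pi(X)$ for a standard Gaussian $X$. It is proportional to $\rho^j$ times the round measure on the hemisphere, or equivalently to $\rho^{j-1}d\eta$.

We use two metrics on $(r,y,w)$-space:
$$g=b^2dr^2+\sum_{i>j}E_i^2du_i^2,\qquad\hat g=g+\lambda^2dR^2.$$
Each is the product of a flat metric in $(r,y)$ and a metric in $w$. For a chain $\zeta$, put
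$$M(\zeta)=\int_\zeta r^j\,dvol_g,\qquad N(\zeta)=\int_\zeta r^j\big[\min(1,r/\delta)\,dvol_g+R\,dvol_{\hat g}\big].$$
Let $N_0(\zeta)$ be the integral defining $N(\zeta)$ with the extra factor $(1+b\Gamma)^{-1}$.

Since $b\ge E_j$, we have $Vol(Spin\,\zeta)\le|F_j|M(\zeta)$. For a relative cycle, write $Fill(\zeta)=FillVol(Spin\,\zeta)/|F_j|$. If $Y$ lies in the exterior and $\partial Y=\zeta$ modulo $\{r=0\}$, then $Fill(\zeta)\le M(Y)$.

\begin{lemma}\label{slice} If $a_j\le2a_d$, then $\int_{F_j}N_0(\zeta_j(q))\,dA(q)\lesssim Vol(z)$. Otherwise the same bound holds with $N$ in place of $N_0$.
\end{lemma}

\proof Regard $r$ as the function $\sqrt{1-|y|^2-|w|^2}$, and let $\|\cdot\|$ denote the norm of a form in the flat metric. The axes in the $w$ directions are at least $\lambda$, and $r\,dr=R\,dR-\langle y,dy\rangle$. So
$$\|dR\|\le\frac1{\lambda R},\qquad\|dr\|\le\Gamma+\frac1{\lambda r},\qquad\|dr\wedge dR\|\le\frac\Gamma{\lambda R}.$$
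If $a_j>2a_d$, then $j=0$ and $b=E_0$, so $g$ is the metric of $E$. The first inequality and \eqref{metric} give $R\,dvol_{\hat g}\le2\,dvol_g$, which settles this case.

Suppose that $a_j\le2a_d$. The pullback of the volume form of $F_j$ by $q'$ is $r^{-j}(\alpha-dr\wedge\iota_{q'}\alpha)$, where $\alpha$ is a unit $j$-form and $\|q'\|\le b$. Let $\xi$ be the contraction of the unit tangent $k$-vector of $z$ with this form. By the coarea formula, an integral over all the slices equals the integral over $z$ of the same integrand evaluated on $\xi$. By \eqref{metric},
$$r^j|\xi|_g\le1+2b\|dr\|\lesssim1+b\Gamma+\frac b{\lambda r},$$
$$r^j|\iota_{dR}\xi|_g\le\|dR\|+2b\|dr\wedge dR\|\lesssim\frac{1+b\Gamma}{\lambda R}.$$
We have $(r/\delta)\cdot b/(\lambda r)\le2$. Also $R\le r+|y|\le r(1+\lambda\Gamma)$, so $R\cdot b/(\lambda r)\le1+b\Gamma$. Hence
$$r^j\big[\min(1,r/\delta)|\xi|_g+R|\xi|_{\hat g}\big]\lesssim1+b\Gamma,$$
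and the lemma follows. \endproof

Let $t_0=c_0a_d^2/Q^2$, where $c_0\le1$ is an absolute constant to be chosen below. For $0\le t\le t_0$, define
$$T_t(r,y,w)=\Big(\beta r,\ \big(y_i\sqrt{1+t/E_i^2}\big)_i,\ w\Big),\qquad\beta=\sqrt{1-t\Gamma^2}.$$
This is a diffeomorphism from $\Omega\cap\{t\Gamma^2<1\}$ onto $\Omega$, and it acts on the variable $v$ alone. In forming $T_t\zeta$ we discard each point when it reaches $r=0$.

\begin{lemma}\label{push} Suppose that $a_j\le2a_d$ and that $\zeta$ is a relative cycle in $\Omega$. The mean of $N(T_t\zeta)$ over $t\in[0,t_0]$ is $\lesssim QN_0(\zeta)$. For every such $t$, $Fill(\zeta-T_t\zeta)\lesssim a_dN_0(\zeta)$.
\end{lemma}

\proof The $(y,w)$ part of $dT_t$ has size $\lesssim1$ in either metric, because $t_0\sum_{j<i\le d}E_i^{-2}\le1$. The $r$ part has rank one, and its norm is at most
$$\beta^{-1}(1+b\Gamma t/E_{j+1}^2)\lesssim\beta^{-1}(1+b\Gamma/Q).$$
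So $T_t$ multiplies the integrand of $N$ by $\lesssim\beta^{j-1}(1+b\Gamma/Q)$. Interpret $\beta^{j-1}$ as zero when $t\Gamma^2\ge1$. Its mean over $[0,t_0]$ is at most
$$2\min\Big(1,\frac1{(j+1)t_0\Gamma^2}\Big)\lesssim(1+b\Gamma/Q)^{-2}.$$
Since $(1+b\Gamma/Q)^{-1}\le Q(1+b\Gamma)^{-1}$, the first claim follows.

The velocity $\partial_tT_t$ has a $y$ part of length at most $r\Gamma$ and an $r$ part of length at most $r\Gamma\cdot b\Gamma/\beta$. We give $\partial_t$ the length $r\Gamma$ and apply \eqref{rank} to the differential of the homotopy, again treating the whole $r$ part as one map of rank one. This shows that the track of $\zeta$ has $M$-volume
$$\lesssim\int_\zeta\int_0^{t_0}r\Gamma(1+b\Gamma)\beta^{j-1}dt\;r^jdvol_g\lesssim\int_\zeta\frac{t_0Q^2\,r\Gamma}{1+b\Gamma}\,r^jdvol_g.$$
Finally, $t_0Q^2r\Gamma\le a_d^2|y|/E_{j+1}\lesssim a_dR$. \endproof

Let $p$ be a vector in the $y$ coordinates with $|p|=1$, and let $\Phi$ be the reflection $y\mapsto y-2\langle y,p\rangle p$. For a relative cycle $\zeta$ in $\Omega$, let $\zeta_+$ be its part in $\{\langle y,p\rangle>0\}$. The double $\zeta^p=\zeta_+-\Phi\zeta_+$ is again a relative cycle.

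\begin{lemma}\label{half} If $\|p\|_*\lesssim Q/\lambda$, then $Fill(\zeta-\zeta^p)\lesssim Q(a_d+B)N(\zeta)$.
\end{lemma}

\proof The relative cycle $\zeta^-=\zeta-\zeta^p$ lies in $\{\langle y,p\rangle\le0\}$. The size of $\Phi$ is at most $1+2\|p\|\|p\|_*\lesssim Q$. Therefore
$$I:=\int_{\zeta^-}r^j\min(1,r/\delta)\,dvol_g\lesssim QN(\zeta).$$
For $0\le h\le1$, put $U_h(r,y,w)=(r',y-hp,w)$ with $r'=\sqrt{r^2-h^2}$. As before, we discard a point when $r'$ reaches zero. The image of $\zeta^-$ stays in the region $1\le|u|\le2$, $\langle y,p\rangle\le0$.

For a multivector $\xi$, we have $|dU_h\xi|_g\le(r/r')|\xi|_g$ and
$$|\partial_hU_h\wedge dU_h\xi|_g\le(\lambda r/r'+bh/r')|\xi|_g\le2\lambda(r/r')|\xi|_g.$$
Also, for every $j\ge0$ and $h_0>0$,
$$\int_0^{\min(h_0,r)}(r'/r)^{j-1}dh\lesssim\min\big(h_0,\,r/\sqrt{j+1}\big).$$
With $h_0=1$, the track is a filling, so $Fill(\zeta^-)\lesssim\lambda I/\sqrt{j+1}$.

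If $d\le\ell$, we can instead take $h_0=1/\sqrt{d+1}$. Then the last integral is $\lesssim h_0\min(1,r/\delta)$. So the track up to time $h_0$ has $M$-volume $\lesssim a_dI$, and $M(U_h\zeta^-)\lesssim I$ for some $h\le h_0$. We fill $Spin\,U_h\zeta^-$ by Proposition \ref{hemi}, and we get $Fill(\zeta^-)\lesssim(a_d+s)I$. \endproof

For generic $v_1=(\rho_1,\eta_1)$, let $\zeta[v_1]$ be the preimage of $\zeta$ under $(v,w)\mapsto(v_1,w)$. We attach to $v_1$ the mirror direction $p=\eta_1/|\eta_1|$. Let $\mathcal V$ be the set of $v_1$ with $\eta_1\ne0$, $\rho_1<C_1\delta$, and $\|p\|_*<C_1Q/\lambda$. Here $C_1$ is an absolute constant to be chosen below.

\begin{lemma}\label{sym} For every relative cycle $\zeta$ in $\Omega$,
$$\int_{\mathcal V}Fill(\zeta^p-\zeta[v_1])\,d\nu(v_1)\lesssim Qa_dN(\zeta).$$
\end{lemma}

\proof We contract half of the $v$-hemisphere to $v_1$ and take the preimage of $\zeta$ under this homotopy.

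Choose three independent parameters: a standard Gaussian $P=(P_0,P_y)$ in $\mathbb R^{d+1}$, a uniform $e\in S^j$, and a number $\chi$ distributed like $|P|$. Put $v_1=\pi(P)$ and $\gamma=\langle P_0,e\rangle$, so that $p=P_y/|P_y|$. Let $\mathcal P$ be the event
$$v_1\in\mathcal V,\qquad\gamma>0,\qquad\tfrac12\sqrt{d+1}<\chi,\,|P|<2\sqrt{d+1}.$$
Given any $v_1\in\mathcal V$, this event has probability $\gtrsim1$. So it suffices to construct, on $\mathcal P$, a relative filling $Y$ of $\zeta^p-\zeta[v_1]$ with $\mathbb E[1_{\mathcal P}M(Y)]\lesssim Qa_dN(\zeta)$.

For $v=(\rho,\eta)$ and $0\le\theta\le\pi/2$, put
$$X=\chi(\rho e,\eta),\qquad X'=X\cos\theta+P\sin\theta,\qquad h_\theta(v)=v'=\pi(X').$$
With $\kappa=\chi\cos\theta/|X'|$ and $\mu=\sin\theta/|X'|$, we have
$$\rho'=|\kappa\rho e+\mu P_0|,\qquad\eta'=\kappa\eta+\mu P_y,\qquad d\log|X'|=\kappa\mu\big(\gamma\,d\rho+\langle P_y,d\eta\rangle\big).$$
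On $\mathcal P$, and on the half $\langle\eta,p\rangle\ge0$, we have $\langle X,P\rangle\ge0$. Consequently
\begin{equation}\label{contract}
|X'|\sim\sqrt{d+1},\qquad\kappa^2\le1-\tfrac1{16}\sin^2\theta,\qquad\mu|P|\le1,\qquad\kappa\rho\le\rho',
\end{equation}
and $\rho'>0$. On this half, the determinant of $\eta\mapsto\eta'$ is
$$\kappa^{d-j}\big(1-\mu\langle P_y,\eta'\rangle+\mu\gamma\langle\eta,\eta'\rangle/\rho\big),$$
which is positive for $\theta<\pi/2$. So $h_\theta$ is a local diffeomorphism there.

Define $H_\theta(v,w)=(h_\theta(v),w)$ on this half of $\Omega$, and extend it by $H_\theta\circ\Phi=H_\theta$. Take the preimage of $\zeta$ under $H$ in $[0,\pi/2]\times\{\langle y,p\rangle>0\}$, and let $Y_+$ be its projection to $\Omega$. Put $Y=Y_+-\Phi Y_+$. The boundary terms in the mirror cancel. So for generic $v_1$, the relative boundary of $Y$ is $\pm(\zeta^p-\zeta[v_1])$.

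Next we write down the volume of $Y$. For the rest of the proof, tangent multivectors and forms are measured in $\hat g$. Suppose that $x'=H_\theta(x)$ lies on $\zeta$. Let $\tau$ be the unit tangent multivector of $\zeta$ at $x'$, and put $V=\partial_\theta H_\theta(x)$. Let $v$ be the coordinate of whichever of $x,\Phi x$ lies in the positive half. Let $J$ and $J_\nu$ be the Jacobians of $h_\theta$ at $v$ for the round measure and for $\nu$. Then $r^j=(r')^jJ/J_\nu$, and so
\begin{equation}\label{MY}
M(Y)\le\int_0^{\pi/2}\!\!\int_\zeta(r')^j\sum_{x\in H_\theta^{-1}(x')}\frac{K}{J_\nu}\;dvol_{\hat g}(x')\,d\theta,\qquad K=J\,|dH_\theta^{-1}(V\wedge\tau)|.
\end{equation}

Let $\mathcal N$ be the annihilator of $\tau$ in the cotangent space of $(r,y,w)$-space. Let $\Pi$ be the projection to the $(r,y)$ covectors, and define $m$ as in Lemma \ref{lin}. The number $m$ depends only on $x'$ and $\tau$. Write $\|v\|_*^2=\rho^2/b^2+\|\eta\|_*^2$, and note that $\|v\|_*\ge1/\lambda$. We claim that on $\mathcal P$,
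\begin{equation}\label{K}
K\lesssim\Big(Q+\frac{\|v\|_*}{\|v'\|_*}\Big)\,e^{-m\sin^2\theta/32}\,|V\wedge\tau|.
\end{equation}

To prove this, let $\psi=r\,dr+\langle y,dy\rangle-R\,dR$ be the conormal of $\Omega$ at $x$, and let $\psi'$ be the conormal at $x'$. The Hodge dual of $V\wedge\tau$ is $\psi'\wedge\omega$, where $\omega$ is simple and orthogonal to $\psi'$. Thus $|\psi'||\omega|=|V\wedge\tau|$, and $\omega$, if nonzero, spans a subspace of $\mathcal N$ of codimension 2. The ambient volume form divided by $\psi$ is a volume form on $\Omega$. It is the round measure in $v$ times a measure in $w$, so $H_\theta$ has Jacobian $J$ with respect to it. It follows that
$$K=|\psi\wedge L^*\omega|$$
for any linear extension $L$ of $dH_\theta$ to the ambient tangent space.

On the positive half, differentiating $(r',y')=Rv'$ gives the extension
$$L=D+e_0\otimes dR-\kappa\mu\gamma\,v'\otimes dr-\kappa\mu|P_y|\,v'\otimes\langle p,dy\rangle.$$
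Here $D$ is the identity in $w$, multiplies $y$ by $\kappa$, and multiplies $r$ by a number in $[0,\kappa]$. The vector $e_0$ has length at most $2\lambda$. The second term has norm at most 2, since $|dR|\le1/\lambda$ in $\hat g$. The third has norm at most $\mu|P_0|\lambda/b\le\rho_1/\delta\le C_1$. On the other half we compose with $\Phi$, which changes only the coefficient of $\langle p,dy\rangle$. So on both halves
$$L=L_0+\kappa\,e_1\otimes\langle p,dy\rangle,$$
where $e_1$ has length at most $3\lambda$, and $L_0$ satisfies Lemma \ref{lin} with $\epsilon=\sin^2\theta/16$. By \eqref{rank} and that lemma,
$$K\lesssim\big(|\psi|+\lambda|\kappa\psi\wedge\langle p,dy\rangle|\big)e^{-m\sin^2\theta/32}|\omega|.$$
Modulo $\langle p,dy\rangle$, the covector $\kappa\psi$ equals $\kappa r\,dr+\langle y',dy\rangle-\kappa R\,dR$. This is no longer than $\psi'$, by \eqref{contract}. So the second term in the parentheses is $\lesssim Q|\psi'|$. For the first term, we use $|\psi|\le R(\|v\|_*+2\|p\|_*+1/\lambda)$ and $|\psi'|\ge R\|v'\|_*$. This proves \eqref{K}.

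Now we average over the parameters. Fix $\theta$ and $w$, and extend $\tau$ continuously to nearby values of $v'$. Let $v$ be random with law $\nu$, independent of the parameters. Then $X$ and $P$ are independent standard Gaussians. Hence so are $X'$ and $P'=\partial_\theta X'=-X\sin\theta+P\cos\theta$. In particular $v'$ has law $\nu$. By the change of variables formula, for almost every $v'$,
\begin{equation}\label{cond}
\mathbb E\Big[1_{\mathcal P}\sum_{x\in H_\theta^{-1}(x')}\frac K{J_\nu}\Big]=\mathbb E\big[1_{\mathcal P}1_{\langle\eta,p\rangle>0}\,(K_++K_-)\bigm|v'\big].
\end{equation}
Here $K_\pm$ are the values of $K$ at $(v,w)$ and at its mirror image.

Given $X'$, the vector $Z=(\langle P_0',X_0'\rangle/|X_0'|,\ P_y')$ is a standard Gaussian, and
$$V=\frac R{|X'|}\big(Z-\langle Z,v'\rangle v'\big).$$
The coordinate vectors in the $(r,y)$ directions have length at most $\lambda$. So the component of $Z$ normal to $\tau$ has mean square length at most $\lambda^2m$. Therefore, on the event in \eqref{cond}, the conditional $L^2$ norm of $|V\wedge\tau|$ is $\lesssim Ra_d\sqrt{m+1}$.

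From $X=X'\cos\theta-P'\sin\theta$ we get
$$\chi\|v\|_*\le|X'|\,\|v'\|_*+\|(|P_0'|,P_y')\|_*.$$
The last term has mean square $(j+1)/b^2+\sum_{j<i\le d}E_i^{-2}\le2Q^2/a_d^2$. So on the same event, the conditional $L^2$ norm of $\|v\|_*/\|v'\|_*$ is $\lesssim Q$. By \eqref{K} and Cauchy-Schwarz, the quantity \eqref{cond} is
$$\lesssim QRa_d\sqrt{m+1}\;e^{-m\sin^2\theta/32}.$$
This bound is continuous in $v'$. The left side of \eqref{cond} is lower semicontinuous, by the inverse function theorem and Fatou's lemma. So the bound holds for every $v'$, and in particular on $\zeta$. Its integral in $\theta$ is $\lesssim QRa_d$, whatever the value of $m$. Substituting in \eqref{MY} proves the lemma. \endproof

We can now prove Proposition \ref{step}.

\proof Write $q_d=(\rho_0q_j,\eta_0)$ and $v_0=(\rho_0,\eta_0)$. Then $q_j$ is uniform on $S^j$, $v_0$ has law $\nu$, and the two are independent. The sequences $E_i^{-2}$ and $\max(E_i,E_{j+1})^{-2}$ are non-increasing. So summation by parts shows that on $\mathcal G$,
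$$\|q_j\|_*^2\gtrsim\frac1{j+1}\sum_{i\le j}E_i^{-2},\qquad\|\eta_0\|_*\lesssim Q/\lambda.$$
We also have $\rho_0\sim\delta$ on $\mathcal G$. By the first inequality, $\|q_j\|_*$ is at least a constant times its round average. So the law of $q_j$, restricted to $\mathcal G$, is $\lesssim dA/|F_j|$.

If $a_j\le2a_d$, choose $t$ uniformly in $[0,t_0]$, independently of everything else. Otherwise put $t=0$. On $\mathcal G$ we have $\Gamma(v_0)\lesssim Q/(\lambda\delta)$, so we can fix $c_0$ to make $(j+1)t_0\Gamma(v_0)^2\le1/2$. Then $v_1=T_tv_0$ is defined, and $\beta^{1-j}\lesssim1$ at $v_0$. In the coordinate $\eta$, the map $T_t$ is linear with determinant at least 1. Hence the joint law of $(q_j,t,v_1)$, restricted to $\mathcal G$, is at most a constant times the product of $dA/|F_j|$, the law of $t$, and $\nu$.

We check that $v_1\in\mathcal V$ almost surely on $\mathcal G$, for a suitable $C_1$. We have $\rho_1\lesssim\delta$ and $\|\eta_1\|_*\lesssim Q/\lambda$. This gives the bound on $\|p\|_*$ if $|\eta_1|\ge1/2$. Otherwise $\delta\gtrsim\rho_1\gtrsim1$, and then $\|p\|_*\le1/E_{j+1}\lesssim1/\lambda$.

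Let $\zeta=T_t\zeta_j(q_j)$. Slicing at $q_j$ and then at $v_0$ is the same as slicing at $q_d$. Therefore $z_d=Spin\,(\zeta_j(q_j)[v_0])=Spin\,(\zeta[v_1])$, and
$$FillVol(z_j-z_d)\le|F_j|\big(Fill(\zeta_j(q_j)-\zeta)+Fill(\zeta-\zeta^p)+Fill(\zeta^p-\zeta[v_1])\big).$$
We integrate first in $v_1$, using Lemmas \ref{half} and \ref{sym}. Then we integrate in $t$, using Lemma \ref{push} if $a_j\le2a_d$. Last we integrate in $q_j$, using Lemma \ref{slice}. This gives the stated bound. \endproof

\section{Upper bounds for the isoperimetric constant}

We now prove Proposition 2 and the upper bound in Proposition 3. The cycle $z-z_0$ lies in one of the hemispheres $\pm u_0\ge0$, and its volume is at most $Vol(z)$. By Proposition \ref{hemi}, its filling volume is $\lesssim s\,Vol(z)$.

Call $Q^2(a_d+B)$ the \emph{cost} of an admissible pair. Suppose that we descend from $d=k+1$ to $0$ through admissible pairs. Since $z_{k+1}=0$ and $\mathcal G$ has probability at least $1/2$, Proposition \ref{step} gives
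\begin{equation}\label{total}
Iso_k(E)\lesssim s+(\text{the sum of the costs}).
\end{equation}
We use two kinds of steps.

A \emph{short step} from $d\ge1$ goes to the largest $j<d$ such that $a_j<a_d/2$ or $j+1\le(d+1)/2$. Then $j+1\ge(d+1)/3$, so $a_j\le2a_d$ and the pair is admissible. By \eqref{Q}, its cost is $\lesssim a_d$. If $j+1$ and $d+1$ lie in the same interval $[2^i,2^{i+1})$, then $a_j<a_d/2$. So consecutive short steps with $d+1$ in one such interval have total cost $\lesssim$ the largest of their values $a_d$.

A \emph{long step} from $d\ge1$ goes to the largest $j<d$ such that $a_j<a_d/2$, or to $j=0$ if there is no such index. This pair is also admissible.

\begin{proof}[Proof of Proposition 2] Use only short steps. Their total cost is $\lesssim\sum_i2^{-i/2}E_{k+1}\lesssim E_{k+1}$. By its definition, $s\le\max(E_{k+1},1/\sigma_0)$. Now apply \eqref{total}. \end{proof}

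\begin{proof}[Proof of the upper bound in Proposition 3] Put $\Lambda=E_{k+1}/E_1$. Use short steps as long as $d\ge\ell$. In this range, \eqref{ell} gives
$$a_d\le2s\min\big(1,\ \Lambda\sqrt{\ell/(d+1)}\big).$$
Summing over the dyadic intervals, these steps cost $\lesssim s\log(2+\min(k,\Lambda))$. They end at an index $d_0<\ell$ with $a_{d_0}\le4s$.

Continue with long steps $d_0>d_1>\dots>d_h=0$. For $i<h$ we have $a_{d_i}\le2^{-i}a_{d_0}$. Let $Q_i$ be the value of $Q$ for the step from $d_i$. This step costs
$$\lesssim Q_i^2\min(s,E_{d_i})\lesssim s\,Q_i^2\min\big(1,2^{-i}\sqrt{k+1}\big).$$
By \eqref{Q}, $Q_i^2\lesssim1+\log\frac{d_i+1}{d_{i+1}+1}$. The logarithms telescope, so the total cost is $\lesssim s\log(k+2)$.

On the other hand, $a_{d_i}\ge a_{d_0}/\Lambda$ for $i<h$, so $h\le1+\log_2\Lambda$. By \eqref{Q} again, $Q_i^2\lesssim1+\log(E_{d_i}/E_{d_{i+1}+1})$, and these logarithms add up to at most $\log\Lambda$. So the total cost is also $\lesssim s\log(2+\Lambda)$. \end{proof}

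\section{Cycles with large filling volume}

The next proposition completes the proof of Proposition 3.

\begin{prop}\label{lower} For $0\le j\le k+1$, $Iso_k(E)\gtrsim(\sqrt j/E_j+\sigma_j)^{-1}$.
\end{prop}

\proof Let $I=\{0,\dots,j-1\}\cup\{n-k+j,\dots,n\}$. Let $H$ be the $(k+1)$-dimensional half-equator on which $u_j\ge0$ and $u_i=0$ for $i\notin I\cup\{j\}$. We retract $E$ to $H$ by keeping the coordinates in $I$ and replacing $u_j$ by $(\sum_{i\notin I}u_i^2)^{1/2}$. This retraction is 1-Lipschitz, because $E_j$ is the shortest axis outside $I$. Hence $FillVol(\partial U)=Vol(U)$ for each region $U\subset H$. By the coarea formula, every Lipschitz function $f\ge0$ on $H$ which vanishes on $\partial H$ satisfies
$$\int_Hf\le Iso_k(E)\int_H\|df\|.$$

Write a point of $H$ as $(rq,y)$, where $q\in F_j$ has non-negative last coordinate, $y=(u_{n-k+j},\dots,u_n)$, and $r^2=1-|y|^2$. Where $|y|^2\le1/2$, we have $E_j\|dr\|\le1$. So in this region the volume measure of $H$ is within a factor $\sqrt2$ of a fixed multiple of $r^j\,dA(q)\,dy$.

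If $j=k+1$, let $f_0=1$. Otherwise put $\delta_i^2=1/(8\sigma_jE_i)$ and
$$f_0(y)=\phi(|y|)\exp\Big(-\sum y_i^2/2\delta_i^2\Big).$$
Here $\phi$ is a fixed cutoff, equal to 1 on $[0,1/2]$ and to 0 beyond $1/\sqrt2$. Consider the probability measure proportional to $r^j\exp(-\sum y_i^2/2\delta_i^2)\,dy$ on $\{|y|^2\le1/2\}$. In each variable $y_i$, its density is a Gaussian times a non-increasing function of $|y_i|$. So $y_i^2$ has mean at most $\delta_i^2$. Since $\sum\delta_i^2=1/8$, the set $|y|\le1/2$ has probability at least $1/2$. The gradient of the exponent has mean square at most $\sum(\delta_iE_i)^{-2}=8\sigma_j^2$, and the gradient of $\phi(|y|)$ is $\lesssim\sigma_j$. Therefore
$$\int\|df_0\|\,r^jdy\lesssim\sigma_j\int f_0\,r^jdy.$$

If $j=0$, we take $f=f_0$ and we are done. If $j\ge1$, we take $f=u_jf_0$, so that $\|df\|\le f_0/E_j+u_j\|df_0\|$. Let $G=(G_0,\dots,G_j)$ be a standard Gaussian. The $dA$-average of the last coordinate of $q$ is
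$$\frac{\mathbb E\big[|G_j|\,\|G\|_*\big]}{\mathbb E\|G\|_*}\cdot\frac{\mathbb E|G|}{\mathbb E|G|^2}\gtrsim\frac1{\sqrt j},$$
because $\|G\|_*$ increases with $|G_j|$. Hence $\int_H\|df\|\lesssim(\sqrt j/E_j+\sigma_j)\int_Hf$. \endproof

\section{An example}

Suppose that $n\ge2k+1$. Let $E_0=\dots=E_{n-k}=1$, and let the last $k$ axes equal $k+1$. Then $E_{k+1}=1$ and $\sigma_0\le2$. By Propositions 2 and \ref{lower}, $Iso_k(E)\sim1\sim E_{k+1}+E_{n-k}$. This is the optimality claimed after Proposition 2.

\begin{proof}[Proof of Proposition 4] Take this example with $n=2k+1$. The coordinate equator with index set $I$ has volume
$$\sim Vol(S^{|I|-1})\Big(\prod_{i\in I}E_i\Big)\Big(\frac1{|I|}\sum_{i\in I}E_i^{-2}\Big)^{1/2},$$
because the $L^1$ and $L^2$ averages of $\|q\|_*$ are comparable (compare \cite{R}). Our ellipse has $k+2$ unit axes and $k$ long axes. So a set $I$ of size $k+1$ contains one unit axis and omits another. Adding the omitted axis to $I$ leaves the product unchanged and at most doubles the sum. Half of the larger equator fills the smaller one, and $Vol(S^{k+1})/Vol(S^k)\sim k^{-1/2}$. \end{proof}

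\section{Application to linking invariants}

The upper bound for linking invariants in \cite{G1}, Proposition 4.2, now holds with an absolute constant.

\begin{prop} Let $2\le k_1\le k_2$ and $k_1+k_2=n+1$. If $f:E\to(S^{k_1},h_1)\vee(S^{k_2},h_2)$ has $k_1$-dilation at most $L^{k_1}$, then its linking invariant has absolute value at most
$$C\,E_{k_2}\,Vol(E)\,Vol(h_1)^{-1}Vol(h_2)^{-1}L^{n+1}.$$
\end{prop}

\proof Gromov's inequality (\cite{G1}, Proposition 2.1) is this bound with $Iso_{k_2-1}(E)$ in place of $CE_{k_2}$. By Proposition 2, $Iso_{k_2-1}(E)\lesssim E_{k_2}+E_{k_1}\le2E_{k_2}$. \endproof

\begin{thebibliography}{BKL}

\bibitem[BKL]{BKL} P. Bizeul, B. Klartag, and J. Lehec, Presenting a proof of the Kannan-Lov\'asz-Simonovits conjecture, arXiv:2610.05474.

\bibitem[F]{F} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[FF]{FF} H. Federer and W. Fleming, Normal and integral currents, Ann. of Math. 72 (1960).

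\bibitem[G1]{G1} L. Guth, Isoperimetric inequalities and rational homotopy invariants, arXiv:0802.3550.

\bibitem[G2]{G2} L. Guth, Directional isoperimetric inequalities and rational homotopy invariants, arXiv:0802.3549.

\bibitem[G3]{G3} L. Guth, Area-expanding embeddings of rectangles, arXiv:0710.0403.

\bibitem[H]{H} R. Hardt, Topological properties of subanalytic sets, Trans. Amer. Math. Soc. 211 (1975).

\bibitem[M]{M} E. Milman, On the role of convexity in isoperimetry, spectral gap and concentration, Invent. Math. 177 (2009).

\bibitem[P]{P} G. Pisier, Probabilistic methods in the geometry of Banach spaces, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem[R]{R} I. Rivin, Surface area and other measures of ellipsoids, arXiv:math/0403375.

\bibitem[S]{S} A. Savo, Hodge-Laplace eigenvalues of convex bodies, Trans. Amer. Math. Soc. 363 (2011).

\end{thebibliography}

\end{document}
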